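\documentclass{amsproc}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\End}{\mathcal{E}\!nd\,}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}

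\begin{document}

\title{Moduli of Ulrich Bundles on Veronese Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $(X,H)$ be a smooth complex polarized variety of dimension $n\geq 3$ that
carries an Ulrich bundle, for instance $\PP^n$. We show that, for a suitable
fixed rank, the stable Ulrich bundles on $(X,dH)$ with given Chern classes form
arbitrarily many irreducible components as $d$ varies. The largest dimension of
a component has order $d^n$. The main tool is a sequence of Ulrich bundles on
$(\PP^n,dH)$, coming from an abelian variety with complex multiplication, which
have only $O(d^2)$ first-order deformations in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

The objects of this paper are defined by the following vanishing condition
(\cite[Proposition 2.1]{ESW}).

\begin{definition}
Let $X$ be a smooth projective variety of dimension $n$ and let $H$ be a very
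ample divisor on $X$. A nonzero vector bundle $\cE$ is \emph{Ulrich} on $(X,H)$
if $H^q(X,\cE(-jH))=0$ for all $q$ and all $1\leq j\leq n$. We write $M(d,r)$
for the moduli space of stable Ulrich bundles of rank $r$ on $(X,dH)$.
\end{definition}

\begin{remark}
The space $M(d,r)$ is open in a moduli space of stable sheaves with fixed
Hilbert polynomial. Hence it is quasi-projective, and its tangent space at
$\cE$ is $H^1(X,\End\cE)$.
\end{remark}

Eisenbud and Schreyer asked in \cite{ESW} whether every polarized variety
carries an Ulrich bundle. This is true for Veronese varieties (\cite{ESW}) and
complete intersections (\cite{HUB}), among many others (\cite{Be}), but Anghel
has recently found surfaces for which it is false (\cite{An}). If $(X,H)$
carries an Ulrich bundle, then so does $(X,dH)$ for every $d$. It remains to
classify these bundles and to see how the classification depends on $d$.

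For surfaces the picture is simple. Coskun and Genc \cite{CG} showed that the
Ulrich bundles on $(\PP^2,dH)$ are cokernels of matrices of linear forms, so
every nonempty $M(d,r)$ is irreducible. On any surface, the moduli space of
stable bundles with fixed rank and determinant is irreducible once the
discriminant is large (\cite{GL}, \cite{OG}). Coskun and Huizenga \cite{CoHu}
showed that Ulrich bundles for large multiples of a polarization can be found
in these spaces. In dimension three, Faenzi and Pretti \cite{FP} determined the
ranks of the Ulrich bundles on $(\PP^3,dH)$. This leads to the following
question.

\begin{center}
\textit{In dimension at least three, do the moduli spaces of Ulrich bundles
become irreducible as the polarization grows, and how large are they?}
\end{center}

We show that irreducibility fails on every variety that has an Ulrich bundle,
and we find the order of growth of the dimension.

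\begin{theorem}\label{thm:main}
Let $X$ be a smooth complex projective variety of dimension $n\geq3$, and let
$\cF$ be a stable Ulrich bundle of rank $s$ on $(X,H)$. Put $N=2^n\,n!$ and
$r=sN^2$. There are an integer $d_0\geq2$ and a constant $C>0$ with the
following properties.
\begin{enumerate}
\item If $\nu\geq1$ and $d$ is divisible by $d_0^{\,4^{\nu}}$, then $M(d,r)$
has at least $\nu$ irreducible components of pairwise different dimensions,
whose members all have the same Chern classes.
\item We have $\dim M(d,\rho)\leq C\rho^2d^n$ for all $\rho$ and all
$d\geq d_0$. If $d$ is divisible by $d_0^4$, then $\dim M(d,r)\geq d^n/C$.
\item If $d$ is divisible by $d_0$, then $M(d,sN)$ has an irreducible component
of dimension at most $Cd^2$.
\end{enumerate}
\end{theorem}

A Jordan--H\"older factor of an Ulrich bundle is a stable Ulrich bundle, so the
theorem applies as soon as $(X,H)$ has any Ulrich bundle. For $\cF=\OO_{\PP^n}$
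it gives the following.

\begin{corollary}
For each $n\geq3$, the number of irreducible components of the moduli space of
stable Ulrich bundles of rank $(2^n\,n!)^2$ on $(\PP^n,dH)$ is an unbounded
function of $d$.
\end{corollary}

First, we construct stable Ulrich bundles $\cG_e$ on $(\PP^n,eH)$ as direct
images of line bundles on the $n$-th power of the elliptic curve $\CC/\ZZ[i]$.
The Hermitian form of the line bundle is a scalar plus a purely imaginary
matrix. Its difference with any Galois conjugate therefore has a spectrum
symmetric about $0$, and this forces $h^1(\End\cG_e)=O(e^2)$.

The next step is to write $d=me$ and to tensor an Ulrich bundle for $mH$ with
the pullback of $\cG_e$ along a varying endomorphism of $\PP^n$ given by forms
of degree $m$. This gives a family of dimension at least a constant times
$m^n$, along which the tangent spaces have dimension $O(m^ne^2)$.

Finally, we compare different factorizations of $d$. Since $n>2$, widely
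separated values of $e$ must lead to different components.

Tensoring with a pullback, and taking direct images from a finite cover, are
constructions of Eisenbud and Schreyer (\cite{ESW}, \cite{ES}; see also
\cite{Be}). The closest earlier result known to us is due to Ein \cite{Ein}, who
obtained unboundedly many components for stable rank $2$ bundles on $\PP^3$
from generalized null correlation bundles. Pullbacks by endomorphisms were used
by Maggesi to find singular points of those spaces (see \cite{AO}). Neither
result concerns Ulrich bundles.

Our results have two limitations. The components are found only for
sufficiently divisible $d$. Also, the ranks we use are large, and we make no
progress on the least rank of an Ulrich bundle on a Veronese variety.

\subsection{Conventions}
The base field is $\CC$, and $n\geq3$. On $X$ we write $\cE(t)$ for $\cE(tH)$.
We put $S=\CC[x_0,\dots,x_n]$, and we fix a finite morphism
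$\pi\colon X\to\PP^n$ with $\pi^*\OO(1)=\OO_X(H)$. The largest slope of a
nonzero subsheaf is denoted by $\mu_{\max}$.

\section{Preliminaries}

The next lemma collects standard facts; see \cite[Proposition 2.1]{ESW},
\cite{Be} and \cite[Theorem 2.9]{CH}.

\begin{lemma}\label{lem:standard}
Let $\cU$ be an Ulrich bundle of rank $\rho$ on $(X,A)$, and let
$f\colon X\to\PP^n$ be a finite morphism with $f^*\OO(1)=\OO_X(A)$.
\begin{enumerate}
\item The bundle $f_*\cU$ is trivial. In particular, $\cU$ is globally
generated, and $h^0(\cU(kA))=\rho A^n\binom{k+n}{n}$ for $k\geq0$.
\item The bundle $\cU^\vee\otimes\omega_X((n+1)A)$ is Ulrich.
\item The bundle $\cU$ is semistable. It is stable if and only if it is
$\mu$-stable, if and only if it has no proper Ulrich subbundle.
\end{enumerate}
\end{lemma}

On a Veronese variety the whole cohomology table is known
(\cite[Theorem 5.1]{ESW}).

\begin{lemma}\label{lem:table}
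Let $\cG$ be an Ulrich bundle of rank $\rho$ on $(\PP^n,eH)$. Then
$\chi(\cG(t))=\frac{\rho}{n!}\prod_{j=1}^n(t+je)$, and $H^q(\cG(t))=0$ for
$q>0$ and $t\geq -qe$. Moreover, $H^1(\cG(t))\neq0$ if and only if $-2e<t<-e$.
\end{lemma}

In particular, the Chern classes of $\cG$ depend only on $\rho$ and $e$, and
$c_1(\cG)=\rho(n+1)(e-1)/2$.

In characteristic $0$, tensor products and finite pullbacks preserve both
$\mu$-semistability and $\mu$-polystability
(\cite[Theorems 3.1.4, 3.2.11 and Lemmas 3.2.2, 3.2.3]{HL}). We use this in the
following form.

\begin{lemma}\label{lem:composition}
Let $\cU$ and $f$ be as in Lemma \ref{lem:standard}. Let $\cG$ be an Ulrich
bundle on $(\PP^n,eH)$, and put $\cE=\cU\otimes f^*\cG$ and $\cB=f_*\End\cU$.
\begin{enumerate}
\item The bundle $\cE$ is Ulrich on $(X,eA)$, and
$H^q(X,\End\cE)=H^q(\PP^n,\cB\otimes\End\cG)$.
\item We have $\mu_{\max}(\cB)\leq0$.
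\item If $\cU$ and $\cG$ are stable and $h^0(\cB\otimes\End\cG)=1$, then $\cE$
is stable.
\end{enumerate}
\end{lemma}

\begin{proof}
The first item follows from the projection formula, since $f_*\cU$ is trivial.
A semistable subsheaf $\cW\subset\cB$ of positive slope would give a nonzero map
$f^*\cW\to\End\cU$. This is impossible because $f^*\cW$ is $\mu$-semistable of
positive slope and $\End\cU$ is $\mu$-semistable of slope $0$. In the third
item $\cE$ is $\mu$-polystable and simple, hence stable.
\end{proof}

We shall estimate $H^1$ by means of a resolution to the right. This involves
only $H^0$ and $H^1$ of the second factor, which is essential for us.

\begin{lemma}\label{lem:right}
Let $\cB$ be a vector bundle on $\PP^n$ such that $\cB^\vee$ is $c$-regular,
and put $\alpha=h^0(\cB^\vee(c))$. Then $\cB$ embeds in $\OO(c)^{\oplus\alpha}$,
and for every vector bundle $\cV$ we have
\[
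 h^1(\cB\otimes\cV)\leq\alpha\,h^1(\cV(c))+(n+1)\alpha\,h^0(\cV(c+1)).
\]
\end{lemma}

\begin{proof}
The kernel $\cK$ of the evaluation map $\OO^{\oplus\alpha}\to\cB^\vee(c)$ is a
$1$-regular vector bundle. So $\cK(1)$ is generated by
$\beta=h^0(\cK(1))\leq(n+1)\alpha$ sections. Dualizing, we obtain
\[
 0\to\cB\to\OO(c)^{\oplus\alpha}\to\cK^\vee(c)\to0,
 \qquad \cK^\vee(c)\subset\OO(c+1)^{\oplus\beta}.
\]
Now tensor with $\cV$ and take cohomology.
\end{proof}

\section{Line Bundles On An Abelian Cover}

Let $T=\CC/\ZZ[i]$, and let $x\colon T\to\PP^1$ be the quotient by $\pm1$. Put
$Y=T^n$ and consider
\[
 g\colon Y\to\Sym^n\PP^1=\PP^n,\qquad
 (p_1,\dots,p_n)\mapsto x(p_1)+\dots+x(p_n).
\]
This is a Galois cover. Its group $W$ consists of the signed permutation
matrices and has order $N=2^n\,n!$. By the Appell--Humbert theorem, the
N\'eron--Severi group of $Y$ is the group of Hermitian $n\times n$ matrices
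over $\ZZ[i]$. The class of $L=g^*\OO(1)$ is $2\,\Id$.

We recall the cohomology of a line bundle $\Lambda$ on $Y$
(\cite[Theorem 3.5.5]{BL}). Suppose that its class has $\sigma$ negative
eigenvalues. Then $H^q(\Lambda)=0$ for $q<\sigma$. For all $q$, we have
$h^q(\Lambda)\leq2^n\operatorname{Pfr}(\Lambda)$. Here
$\operatorname{Pfr}(\Lambda)^2$ is the greatest common divisor of the largest
nonzero minors of the associated alternating form on $\ZZ[i]^n\cong\ZZ^{2n}$.
If the class is degenerate, then $\Lambda\otimes P$ has no cohomology for
general $P\in\Pic^0(Y)$.

\begin{lemma}\label{lem:abelian}
Let $b$ be a real skew-symmetric matrix and let $B$ be a Hermitian matrix.
There is a constant $C$ such that, for all large $e$, every line bundle
$\Lambda$ of class $B+e\,ib$ satisfies
\[
 h^0(\Lambda)+h^1(\Lambda)\leq Ce^2 .
\]
If $b\neq0$, then also $h^0(\Lambda)=0$.
\end{lemma}

\begin{proof}
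Let $2k$ be the rank of $b$. The Hermitian matrix $ib$ has $k$ positive and $k$
negative eigenvalues, so $B+e\,ib$ has at least $k$ negative eigenvalues for
large $e$. Thus $h^0(\Lambda)=0$ if $k\geq1$, and $h^1(\Lambda)=0$ if $k\geq2$.

The alternating form of $\Lambda$ is $B'+eb'$, where $b'$ has rank $4k$. All
its minors are $O(e^{4k})$, so $\operatorname{Pfr}(\Lambda)=O(e^{2k})$. This
gives the bound for $k\leq1$.
\end{proof}

\begin{lemma}\label{lem:matrix}
There is a rational skew-symmetric matrix $a$ such that the eigenvalues of $ia$
are $n+1-2j$ for $1\leq j\leq n$, and such that the only elements of $W$
commuting with $a$ are $\pm1$.
\end{lemma}

\begin{proof}
A block diagonal matrix $a_0$ with blocks
$\left(\begin{smallmatrix}0&k\\-k&0\end{smallmatrix}\right)$, where
$k=n-1,n-3,\dots$, and with one zero entry if $n$ is odd, has the required
eigenvalues.

Suppose that $w$ commutes with $\gamma a_0\gamma^{-1}$ for all
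$\gamma\in SO_n(\CC)$. The eigenvalues are simple, so $w$ preserves each
eigenline of each of these matrices. The eigenlines with nonzero eigenvalue run
through all isotropic lines. For $n\geq3$ these lines form an irreducible
quadric spanning $\CC^n$, so $w$ is a scalar.

Hence each $w\neq\pm1$ excludes only a proper closed subset of $SO_n(\CC)$.
Since $SO_n(\mathbb{Q})$ is Zariski dense, we can take
$a=\gamma a_0\gamma^{-1}$ with $\gamma$ rational.
\end{proof}

We fix such a matrix $a$. We call an integer $e\geq2$ \emph{admissible} if $ea$
has integer entries. For admissible $e$, let $\Lambda_e$ be a general line
bundle of class
\[
 e\big((n+1)\Id+ia\big).
\]
For $w\in W$, the class of $w^*\Lambda_e$ is $e((n+1)\Id+ia_w)$, where
$a_w=w^{t}aw$. By Lemma \ref{lem:matrix}, $a_w=a_{w'}$ if and only if
$w'=\pm w$.

Put $P_e=\Lambda_e\otimes(-1)^*\Lambda_e^{-1}\in\Pic^0(Y)$. Twisting
$\Lambda_e$ by $P\in\Pic^0(Y)$ multiplies $P_e$ by $P^2$, so $P_e$ is
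nontrivial.

Let $\ell\subset\PP^n$ be a general line and put $D=g^{-1}(\ell)$. This is a
smooth connected curve which avoids the $2$-torsion points of $Y$. By the
Lefschetz theorem, $H_1(D,\ZZ)\to H_1(Y,\ZZ)$ is surjective. Therefore
\begin{equation}\label{eq:P}
 P_e|_D\text{ is a nontrivial line bundle of degree }0.
\end{equation}

\begin{lemma}\label{lem:filtration}
There are line bundles $N_w$, $w\in W$, and an effective divisor $\Delta$ on
$Y$ such that the following hold for every line bundle $\Lambda$ on $Y$.
\begin{enumerate}
\item The bundle $g^*g_*\Lambda$ has a filtration with quotients
$w^*\Lambda\otimes N_w$, $w\in W$.
\item The natural map $g^*g_*\Lambda\to\bigoplus_w w^*\Lambda$ is injective,
and its image contains $\bigoplus_w w^*\Lambda(-\Delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $Z=Y\times_{\PP^n}Y$, so that $g^*g_*\Lambda=p_{1*}p_2^*\Lambda$. The
scheme $Z$ is the union of the graphs $\Gamma_w$. For the first item, it
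suffices to filter $\OO_Z$ by line bundles on these graphs.

Factor $g$ through the varieties $Y_k=T^k\times\Sym^{n-k}\PP^1$. Each $Y_k$ is
a relative Cartier divisor in $Y_{k-1}\times T$, namely the preimage under $x$
of the universal divisor of degree $n-k+1$. Put $Z_k=Y\times_{\PP^n}Y_k$. Then
$Z_0=Y$, $Z_n=Z$, and each $Z_k\to Z_{k-1}$ is flat.

The divisor $Z_1\subset Y\times T$ is the sum of the $2n$ sections given by
$\pm p_j$. Over the section $\pm p_j$, the divisor $Z_2$ is the sum of the
sections $\pm p_l$ with $l\neq j$, and so on. The structure sheaf of a sum of
Cartier divisors $D_1+\dots+D_u$ is filtered by the line bundles
$\OO_{D_v}(-D_1-\dots-D_{v-1})$. By flatness these filtrations pull back, and
induction on $k$ gives the required filtration of $\OO_Z$.

For the second item, note that $\OO_Z\to\bigoplus_w\OO_{\Gamma_w}$ is a
generically bijective map of locally free $\OO_Y$-modules. Take $\Delta$ to be
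the divisor of its determinant, and tensor with $p_2^*\Lambda$.
\end{proof}

\section{Ulrich Bundles With Few Deformations}

For admissible $e$ we define
\[
 \cG_e=g_*\Lambda_e ,
\]
a vector bundle of rank $N$ on $\PP^n$.

\begin{proposition}\label{prop:stable}
The bundle $\cG_e$ is Ulrich on $(\PP^n,eH)$. It is stable for all large
admissible $e$.
\end{proposition}

\begin{proof}
For $1\leq j\leq n$, the class of $\Lambda_e\otimes L^{-je}$ is
$e((n+1-2j)\Id+ia)$, which is degenerate. Since $\Lambda_e$ is general, these
$n$ line bundles have no cohomology. So $\cG_e$ is Ulrich.

Suppose that $\cW\subset\cG_e$ is an Ulrich subbundle of rank $k$, with
$0<k<N$. Let $K$ be the function field of $\PP^n$, and let $K_Y$ be that of
$Y$. At the generic point of $Y$, the injection
$g^*\cW\to\bigoplus_w w^*\Lambda_e$ defines a $k$-dimensional subspace $V$ of a
sum of $N$ lines over $K_Y$. Call $I\subset W$ a \emph{basis} if $V$ projects
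isomorphically onto the sum of the lines indexed by $I$.

If $I$ is a basis, there is a nonzero map
$\det g^*\cW\to\bigotimes_{w\in I}w^*\Lambda_e$. By Lemma \ref{lem:table}, the
class of $\det g^*\cW$ is $k(n+1)(e-1)\Id$. Therefore
\[
 k(n+1)\Id+e\,i\sum_{w\in I}a_w
\]
is the class of an effective divisor, and so it is positive semidefinite. A
nonzero purely imaginary Hermitian matrix has a negative eigenvalue, and there
are only finitely many subsets $I$. Thus, for large $e$,
\begin{equation}\label{eq:basis}
 \sum_{w\in I}a_w=0\quad\text{for every basis }I.
\end{equation}

Consider a linear relation of minimal support among the coordinates on $V$, and
let $w\neq w'$ lie in its support. The support with $w'$ removed extends to a
basis $I$, and replacing $w$ by $w'$ in $I$ gives another basis. By
\eqref{eq:basis} we have $a_w=a_{w'}$, so $w'=\pm w$. The relations of minimal
support span all relations. Hence $V$ is the direct sum of its intersections
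with the planes indexed by the pairs $\{w,-w\}$.

Factor $g$ as $Y\xrightarrow{p}Y'\xrightarrow{g'}\PP^n$ with $Y'=Y/\pm1$, and
let $K'$ be the function field of $Y'$. The projections onto the planes above
are the idempotents of $K'\otimes_KK_Y$. So the generic fibre of $\cW$ is a
$K'$-subspace of the generic fibre of $\cG_e$, which has dimension $2$ over
$K'$. As $\cW$ is saturated, we get $\cW=g'_*\cW'$ for a saturated subsheaf
$\cW'\subset p_*\Lambda_e$ of rank $1$.

Now restrict to the \'etale double cover $D\to D'=D/\pm1$, with $\ell$ general.
The bundles $\cW$ and $\cG_e$ have the same slope, so
\[
 \chi(\cW'|_{D'})=\chi(\cW|_\ell)=\tfrac12\chi(\cG_e|_\ell)
 =\tfrac12\chi(\Lambda_e|_D).
\]
Since $\chi(\OO_D)=2\chi(\OO_{D'})$, the line bundles $p^*\cW'|_D$ and
$\Lambda_e|_D$ have the same degree. The nonzero map
$p^*\cW'|_D\to\Lambda_e|_D$ is then an isomorphism. Hence $\Lambda_e|_D$ is
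invariant under $-1$, which contradicts \eqref{eq:P}.
\end{proof}

\begin{proposition}\label{prop:few}
For each integer $c$ there is a constant $C(c)$ such that the following hold
for all large admissible $e$.
\begin{enumerate}
\item We have $h^1(\End\cG_e(c))+h^0(\End\cG_e(c+1))\leq C(c)\,e^2$.
\item Let $\cB$ be a vector bundle with $\mu_{\max}(\cB)\leq0$ which embeds in
a direct sum of copies of $\OO(c)$. Then $h^0(\cB\otimes\End\cG_e)=h^0(\cB)$.
\end{enumerate}
The lower bound on $e$ depends on $c$ but not on $\cB$.
\end{proposition}

\begin{proof}
We have $\End\cG_e(t)=g_*(g^*\cG_e^\vee\otimes\Lambda_e\otimes L^t)$. By Lemma
\ref{lem:filtration}, the bundle in parentheses is filtered by the line bundles
\[
 \Lambda_e\otimes w^*\Lambda_e^{-1}\otimes N_w^{-1}\otimes L^t .
\]
The class of such a bundle is $B+e\,i(a-a_w)$, where $B$ does not depend on
$e$. So the first item follows from Lemma \ref{lem:abelian}.

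We now prove the second item. A section of $\cB\otimes\End\cG_e$ is the same as
a map
\[
 \psi\colon g^*\cG_e\to g^*\cB\otimes\Lambda_e .
\]
Its restriction to the subsheaf $w^*\Lambda_e(-\Delta)$ is a section of a
subsheaf of a direct sum of copies of
$L^c\otimes\Lambda_e\otimes w^*\Lambda_e^{-1}(\Delta)$. For $w\neq\pm1$ and
large $e$, this section is zero by Lemma \ref{lem:abelian}.

Hence $\psi$ vanishes on the kernel of
$g^*\cG_e\to\Lambda_e\oplus(-1)^*\Lambda_e$. This map is surjective away from
the $2$-torsion points, because the graphs of $1$ and $-1$ are disjoint there.
By Hartogs' theorem, $\psi$ factors through $\Lambda_e\oplus(-1)^*\Lambda_e$.
Therefore
\[
 h^0(\cB\otimes\End\cG_e)\leq h^0(\cB\otimes g_*\OO_Y)+h^0(\cB\otimes g_*P_e).
\]

Write $g_*\OO_Y=\OO\oplus\mathcal{Q}$. Since $D$ is connected, $\mathcal{Q}$
has no sections on a general line. By \eqref{eq:P}, the same is true of
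$g_*P_e$. So every nonzero torsion-free quotient of $\mathcal{Q}^\vee$ or of
$(g_*P_e)^\vee$ has positive slope, and neither bundle has a nonzero map to
$\cB$. The right-hand side is thus $h^0(\cB)$. The opposite inequality holds
because $\OO$ is a summand of $\End\cG_e$.
\end{proof}

\section{Varying The Projection}

In this section we prove two estimates. The first lets us apply Lemma
\ref{lem:right} with a twist $c$ that does not depend on the polarization.

\begin{proposition}\label{prop:uniform}
There are constants $m_0$ and $C_0$, depending only on $(X,H)$, with the
following property. Let $\cU$ be an Ulrich bundle of rank $\rho$ on $(X,mH)$,
where $m\geq m_0$. Let $f\colon X\to\PP^n$ be finite with
$f^*\OO(1)=\OO_X(m)$, and put $\cB=f_*\End\cU$. Then $\cB^\vee$ is
$(n+1)$-regular, and
\[
 h^0(\cB^\vee(n+1))\leq C_0\,\rho^2m^n .
\]
\end{proposition}

\begin{proof}
Choose $R\geq1$ such that $\OO_X$ is $R$-regular. Choose $m_0\geq nR$ such that
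$\omega_X^{-1}(m)$ has a nonzero section for all $m\geq m_0$. Put
$\cU'=\cU^\vee\otimes\omega_X((n+1)m)$, which is Ulrich on $(X,mH)$. Duality
for the finite morphism $f$ gives $\cB^\vee=f_*(\cU\otimes\cU')$.

The bundles $\pi_*\cU$ and $\pi_*\cU'$ are Ulrich on $(\PP^n,mH)$. By Lemma
\ref{lem:table}, $\cU$ and $\cU'$ are $0$-regular with respect to $H$. The
kernel of the evaluation map of a $0$-regular sheaf is $R$-regular. Iterating,
we see that $\cU$ has a resolution whose $k$-th term is a sum of copies of
$\OO_X(-kR)$ (cf.\ \cite[Corollary 3.2]{Ar}). Tensoring it with $\cU'(t)$ gives
\[
 H^q(\cU\otimes\cU'(t))=0\quad\text{for }q>0\text{ and }t\geq nR .
\]
Hence $H^q(\cB^\vee(k))=0$ for $q>0$ and $k\geq1$. In particular, $\cB^\vee$ is
$(n+1)$-regular.

Since $\cU'$ is globally generated, $\rho$ general sections generate it at the
generic point. Dualizing gives
\[
 \cU\subset\omega_X((n+1)m)^{\oplus\rho}\subset\OO_X((n+2)m)^{\oplus\rho}.
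\]
Therefore
\[
 h^0(\cB^\vee(n+1))\leq\rho\,h^0\big(\cU'((2n+3)m)\big)
 =\rho^2m^nH^n\binom{3n+3}{n}. \qedhere
\]
\end{proof}

\begin{corollary}\label{cor:upper}
For $d\geq m_0$ and all $\rho$, we have
$\dim M(d,\rho)\leq(n+1)\binom{2n+2}{n}C_0\,\rho^2d^n$.
\end{corollary}

\begin{proof}
The tangent space at $\cU$ is $H^1(\cB)$. Apply Lemma \ref{lem:right} with
$c=n+1$ and $\cV=\OO$.
\end{proof}

The second estimate says that a pullback remembers a large part of the
morphism. Let $\Phi_m\subset S_m^{\oplus(n+1)}$ be the open set of regular
sequences $\varphi=(\varphi_0,\dots,\varphi_n)$. We also write $\varphi$ for
the corresponding finite morphism $\PP^n\to\PP^n$, and for the ring
homomorphism $S\to S$ with $x_j\mapsto\varphi_j$. This homomorphism is
faithfully flat.

\begin{lemma}\label{lem:remember}
Let $\cG$ be an Ulrich bundle on $(\PP^n,eH)$ with $e\geq2$, and let
$m\geq2e$. For every vector bundle $\cV$, the set of $\varphi\in\Phi_m$ with
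$\varphi^*\cG\cong\cV$ lies in a closed subset of codimension at least
$m^n/(2\,n!)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:table}, the module $H^1_*(\cG)$ is nonzero and lives in $e-1$
consecutive degrees. Its annihilator $J$ is therefore a proper ideal containing
$S_{e-1}$. Let $k$ be the least degree with $J_k\neq0$, and put
$\kappa=\dim J_k$. Then $1\leq k\leq e-1$ and $\kappa\leq\binom{e-1+n}{n}$. Fix
a nonzero $u\in J_k$.

By flat base change, $H^1_*(\varphi^*\cG)=H^1_*(\cG)\otimes_{S,\varphi}S$, and
the annihilator of this module is $\varphi(J)S$. Its part of degree $km$ is
$\varphi(J_k)$, which has dimension $\kappa$. So if $\varphi^*\cG\cong\cV$,
then $u(\varphi_0,\dots,\varphi_n)$ lies in a $\kappa$-dimensional vector space
that depends only on $\cV$.

After a linear change of variables, $u$ is monic in $x_0$. Once
$u(\varphi_0,\dots,\varphi_n)$ and $\varphi_1,\dots,\varphi_n$ are given, there
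are only finitely many choices for $\varphi_0$. So the codimension is at least
\[
 \binom{m+n}{n}-\binom{e-1+n}{n}\geq\frac12\binom{m+n}{n}\geq\frac{m^n}{2\,n!}.
\]
For the first inequality, note that the ratio of the two binomial coefficients
is $\prod_{j=1}^n\frac{m+j}{e-1+j}\geq\frac{m+1}{e}>2$.
\end{proof}

\section{The Components}

Let $\cF$, $s$ and $r=sN^2$ be as in Theorem \ref{thm:main}. For admissible $m$
and $e$, and for $\varphi\in\Phi_m$, we put
\[
 \cU_m=\cF\otimes\pi^*\cG_m,\qquad
 \cE_\varphi=\cU_m\otimes(\varphi\circ\pi)^*\cG_e
 =\cF\otimes\pi^*(\cG_m\otimes\varphi^*\cG_e).
\]
By Lemma \ref{lem:composition}, $\cU_m$ is Ulrich of rank $sN$ on $(X,mH)$, and
$\cE_\varphi$ is Ulrich of rank $r$ on $(X,meH)$.

\begin{proposition}\label{prop:tangent}
There are constants $e_*$ and $C_1$ such that, for all admissible
$m,e\geq e_*$ and all $\varphi\in\Phi_m$, the bundles $\cU_m$ and $\cE_\varphi$
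are stable and
\[
 h^1(\End\cU_m)\leq C_1m^2,\qquad h^1(\End\cE_\varphi)\leq C_1m^ne^2 .
\]
\end{proposition}

\begin{proof}
Take $e_*\geq m_0$ so large that $\cG_e$ is stable for admissible $e\geq e_*$
(Proposition \ref{prop:stable}). We enlarge $e_*$ twice below.

We start with $\cU_m$. Put $\cB=\pi_*\End\cF$, and fix $c$ such that $\cB^\vee$
is $c$-regular. We have $h^0(\cB)=1$, and $\mu_{\max}(\cB)\leq0$ by Lemma
\ref{lem:composition}. By Lemma \ref{lem:right} and Proposition \ref{prop:few},
for large $m$,
\[
 h^0(\cB\otimes\End\cG_m)=1,\qquad h^1(\cB\otimes\End\cG_m)=O(m^2).
\]
By Lemma \ref{lem:composition}, $\cU_m$ is stable and the first bound holds.

Now put $\cB=(\varphi\circ\pi)_*\End\cU_m$. Again $h^0(\cB)=1$ and
$\mu_{\max}(\cB)\leq0$. By Proposition \ref{prop:uniform}, we may apply Lemma
\ref{lem:right} with $c=n+1$ and $\alpha\leq C_0(sN)^2m^n$, whatever $m$ and
$\varphi$ are. Proposition \ref{prop:few} then gives, for $e$ larger than a
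bound independent of $m$ and $\varphi$,
\[
 h^0(\cB\otimes\End\cG_e)=1,\qquad
 h^1(\cB\otimes\End\cG_e)\leq(n+1)\,\alpha\,C(n+1)\,e^2 ,
\]
where $C(n+1)$ is the constant of that proposition for $c=n+1$. Lemma
\ref{lem:composition} finishes the proof.
\end{proof}

\begin{theorem}\label{thm:component}
Let $d=me$, where $m$ and $e$ are admissible, $e\geq e_*$ and $m\geq2e$. Then
$M(d,r)$ has an irreducible component $Z_e$ with
\[
 \frac{d^n}{2\,n!\,e^n}\leq\dim Z_e\leq\frac{C_1d^n}{e^{n-2}} .
\]
The Chern classes of its members depend only on $d$.
\end{theorem}

\begin{proof}
The bundles $\cE_\varphi$ form a family over the irreducible variety $\Phi_m$,
so they define a morphism $\Phi_m\to M(d,r)$. Let $Z_e$ be an irreducible
component containing its image. Proposition \ref{prop:tangent} bounds the
tangent space at a point of $Z_e$, and this gives the upper bound.

For the lower bound, we estimate the fibres. Put
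$\cV_\varphi=\cG_m\otimes\varphi^*\cG_e$. Since $\pi_*\cF$ is trivial,
$\pi_*\cE_\varphi$ is a direct sum of copies of $\cV_\varphi$. By the
Krull--Schmidt theorem, $\cE_\varphi$ determines $\cV_\varphi$. Next,
$\varphi^*\cG_e$ is a direct summand of $\cG_m^\vee\otimes\cV_\varphi$, and a
vector bundle has only finitely many direct summands up to isomorphism. So
$\varphi^*\cG_e$ takes finitely many values on each fibre.

By Lemma \ref{lem:remember}, every fibre has codimension at least
$m^n/(2\,n!)$ in $\Phi_m$. The image therefore has at least this dimension.

Finally, $\cV_\varphi$ is Ulrich of rank $N^2$ on $(\PP^n,dH)$. By Lemma
\ref{lem:table}, its Chern classes depend only on $d$, and hence so do those of
$\cE_\varphi=\cF\otimes\pi^*\cV_\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose an admissible integer $d_0\geq e_*$ with $d_0>2\,n!\,C_1$. Every
multiple of $d_0$ is admissible.

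Suppose that $d_0^{\,4^\nu}$ divides $d$, and put $e_j=d_0^{\,4^{j-1}}$ for
$1\leq j\leq\nu$. Then $d/e_j$ is a multiple of $e_j^3$, so Theorem
\ref{thm:component} applies to each $e_j$. Since $n\geq3$, we have
$4(n-2)\geq n+1$. Hence, for $j<\nu$,
\[
 \dim Z_{e_{j+1}}\leq\frac{C_1d^n}{e_j^{4(n-2)}}\leq\frac{C_1d^n}{e_j^{n+1}}
 <\frac{d^n}{2\,n!\,e_j^n}\leq\dim Z_{e_j}.
\]
This proves the first item.

The upper bound in the second item is Corollary \ref{cor:upper}, and the lower
bound comes from the component $Z_{d_0}$. For the third item, take any
component containing $\cU_d$ and use Proposition \ref{prop:tangent}.
\end{proof}

\begin{remark}
For an Ulrich bundle $\cE$ of rank $r$ on $(\PP^3,dH)$, the Riemann--Roch
theorem gives $1-\chi(\End\cE)=1+r^2(2d^2-5)/3$. So the expected dimension is
quadratic in $d$, while $Z_{d_0}$ has dimension of order $d^3$. In particular,
for large $d$, every bundle in that component has $H^2(\End\cE)\neq0$.
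\end{remark}

\begin{remark}
For $n=2$ the estimate $h^1(\End\cG_e)=O(e^2)$ would give no saving over the
general bound $O(e^n)$. The upper bound in Theorem \ref{thm:component} would
then be independent of $e$, in agreement with the irreducibility theorems for
surfaces.
\end{remark}

Our families come from factorizations of $d$, so the proof gives nothing when
$d$ is prime. We expect this restriction to be unnecessary.

\begin{conjecture}
For each $n\geq3$ there is a rank $r$ such that the number of irreducible
components of the moduli space of stable Ulrich bundles of rank $r$ on
$(\PP^n,dH)$ tends to infinity with $d$.
\end{conjecture}

\end{document}
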